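\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Charged black holes in Weyl gravity:\\
Gravitational quasinormal modes and a critical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of a black hole in Weyl gravity is decided by fourth-order field equations, which test fields do not probe. We linearize these equations about the charged conformal-de Sitter black holes and reduce the coupled gravitational and electromagnetic perturbations of both parities to one matrix wave equation. In the near-extremal limit we obtain its quasinormal frequencies in closed form. Let $\delta=\pm Q^{2}$ be the squared charge with the sign of the Maxwell coupling. We prove that the nearly extreme black holes are mode stable if and only if $\delta<3$. Away from extremality, all two-horizon black holes with $\delta<0$ are mode stable. For $\delta>0$, a non-oscillating growing mode exists exactly when the Weyl curvature of the event horizon, in units of its area, exceeds the Schwarzschild value. Finally, we show that for $\delta>0$ the eikonal damping rates violate the correspondence with unstable circular null geodesics.
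\end{abstract}

\maketitle

\section{Introduction}

The ringdown of a black hole, now accessible to gravitational wave detectors \cite{LIGO}, is governed by its quasinormal modes (QNMs). Their frequencies depend on the field equations as well as on the background metric. They can therefore distinguish between theories of gravity, and a single growing mode is enough to rule out a solution as a final state.

Conformal (Weyl) gravity is defined by the square of the Weyl tensor. Its field equations are of fourth order and propagate a ghost in addition to the graviton. The Maxwell field shares its conformal invariance, and the spherically symmetric solutions of the coupled theory are known exactly \cite{Riegert,MK}.

Momennia and Hendi \cite{MH} obtained the quasinormal frequencies (QNFs) of a test scalar field on the neutral conformal-de Sitter (conformal-dS) black holes, in the nearly extreme regime where the potential takes the P\"oschl-Teller form \cite{Ferrari,CL}. Test fields were studied further in Refs.~\cite{MHS,MH2,Konoplya}. A second-order equation for axial gravitational perturbations was proposed in Ref.~\cite{MH2}, but it was not derived from the Weyl field equations \cite{Konoplya}. The axial fourth-order equations of the neutral black holes were recently reduced by Hu, Lan, Guo and Cai \cite{Hu}, who determined the axial spectrum of the Schwarzschild background. On Schwarzschild-dS the additional degrees of freedom form a partially massless graviton \cite{DJW}. Brito, Cardoso and Pani \cite{Brito} found its near-extremal spectrum and numerical evidence for its stability, and Rosen and Santoni \cite{RS} extended their analysis. These gravitational results rest on the background being conformal to an Einstein space, which the charged black holes are not. To our knowledge, the gravitational perturbations of the charged solutions have not been treated.

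A related question is whether the QNFs of large multipole number $l$ obey \cite{Geodesic}
\begin{equation}
\Omega\simeq\Omega_{c}\,l-i\lambda\left(n+\tfrac12\right),\qquad n=0,1,2,\dots, \label{corr}
\end{equation}
where $\Omega_c$ and $\lambda$ are the angular velocity and the Lyapunov exponent of the circular null geodesic. This relation was confirmed for the test scalar in Ref.~\cite{MH}. It is known to fail in theories where the peak of the potential is displaced from the photon sphere \cite{KS}.

In this paper, we treat the full Weyl-Maxwell perturbations of the charged two-horizon black holes. We call a black hole mode stable if it has no exponentially growing mode of any multipole or parity. With $\delta=\pm Q^2$ and the horizon curvature $W_e$ defined in Sec.~\ref{review}, we prove the following.

(i) The near-extremal QNFs are given by Eqs.~(\ref{PT}) and (\ref{zs}). For fixed $\delta<3$, all black holes close enough to extremality are mode stable. For $\delta\geq3$, all black holes are unstable.

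(ii) The eikonal QNFs of every black hole are given by Eq.~(\ref{eik}). For $\delta>0$ they violate Eq.~(\ref{corr}), although all modes sit on the photon sphere.

(iii) For $\delta<0$, every black hole is mode stable.

(iv) For $\delta>0$, a growing mode with purely imaginary frequency exists if and only if $W_e>3$.

\section{Review of the four-dimensional charged conformal solutions}\label{review}

We consider the action
\begin{equation}
I=\frac{1}{16\pi}\int d^{4}x\sqrt{-g}\left(C^{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}+\tfrac23\,\epsilon\,F^{\mu\nu}F_{\mu\nu}\right),\qquad\epsilon=\pm1 .
\end{equation}
Both signs are used in the literature \cite{LiuLu,Lim}. The field equations are invariant under duality rotations, so we may take the charge to be magnetic, $F=Q\sin\theta\,d\theta\wedge d\varphi$. The metric is $-f\,dt^2+dr^2/f+r^2\hat g$, where $\hat g$ is the unit sphere and \cite{Riegert,MK}
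\begin{equation}
f(r)=C_1-\frac{2M}{r}+\frac{1+\delta-C_1^2}{6M}\,r-\frac{\Lambda}{3}r^2,\qquad\delta=\epsilon Q^2 .
\end{equation}
We assume $M>0$, $\delta\ne0$, and that $f$ is positive between two simple zeros, the event horizon $r_e$ and the cosmological horizon $r_c>r_e$.

The perturbation problem is conformally invariant. We divide the metric by $r^2$ and introduce $\tilde t=t/6M$ and $W=6M/r-C_1+1$, which gives the product
\begin{equation}
ds^2=-N\,d\tilde t^{\,2}+\frac{dW^2}{N}+\hat g,\qquad
N=\frac{36M^2f}{r^2}=\tfrac13(3-W)(W^2-3\delta)-\zeta , \label{N}
\end{equation}
with $\zeta=12\Lambda M^2+(C_1+2)[(C_1-1)^2/3-\delta]$. The two-dimensional factor $g_{ab}$ has Gaussian curvature $W-1$, and
\begin{equation}
\nabla_a\nabla_bW=\tfrac12N'g_{ab},\qquad N'=\delta+2W-W^2 .
\end{equation}
In the original frame the square of the Weyl tensor is $4W^2/(3r^4)$. Thus $W$ measures the Weyl curvature in units of the area, and $W=3$ on the Schwarzschild horizon. Two horizons require $\delta>-1$, and their positions satisfy
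\begin{equation}
1-K<W_c<1+K<W_e<1+2K,\qquad K=\sqrt{1+\delta}. \label{order}
\end{equation}

All perturbations will be proportional to $e^{-i\Omega\tilde t}$, so the physical frequency is $\Omega/6M$. The tortoise coordinate $r_*=\int dW/N$ tends to $+\infty$ at the event horizon, and a subscript $*$ denotes $\partial/\partial r_*$. It is convenient to put $\tau=-i\tilde t$. Then $g_{ab}dx^adx^b=N(dr_*^2+d\tau^2)$, $\partial_\tau=\Omega$ and $\Box=N^{-1}(\partial_{r_*}^2+\Omega^2)$. For a one-form $X=X_1dr_*+X_2d\tau$ we define $\star X=X_2dr_*-X_1d\tau$ and $\curl X=\dv\star X$. Cartan's formula for $\partial_\tau$ gives
\begin{equation}
\nabla X_2=(\curl X)\nabla W+\Omega X,\qquad\nabla X_1=(\dv X)\nabla W-\Omega\star X, \label{kin}
\end{equation}
and the divergence of the second relation is
\begin{equation}
\Box X_1=(\dv X)_*+N'\dv X-\Omega\curl X. \label{kin2}
\end{equation}

A QNM is a perturbation, not pure gauge, that is smooth across both future horizons. Its scalar amplitudes behave as $e^{\pm i\Omega r_*}$ for $r_*\to\pm\infty$. For a growing mode, $\im\Omega>0$, they decay exponentially at both ends. We leave aside the frequencies $\Omega=-ij\kappa$, with $j=0,1,2,\dots$ and $\kappa$ either surface gravity, at which ingoing and outgoing behaviors cannot be separated.

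\section{Gravito-electromagnetic perturbations}

The monopole is not dynamical, by the Birkhoff theorem of Ref.~\cite{Riegert}. For $l\geq1$ it suffices to use an axisymmetric harmonic $Y$ of unit norm. We denote the covariant derivative on the sphere by $\mathcal D_A$ and the traceless symmetric part of a two-dimensional tensor by a circle, and we set
\begin{equation}
L=l(l+1),\qquad\mu^2=L-2,\qquad U=L-\tfrac23W,\qquad V=2\mu^2+6-\tfrac83W .
\end{equation}
The gauge conditions below fix the gauge parameters algebraically, so they may be imposed in the action \cite{Motohashi}.

\subsection{Odd parity}

Let $S^A=\epsilon^{AB}\mathcal D_BY$ and $S_{AB}=\mathcal D_{(A}S_{B)}$, whose squares integrate to $L$ and $L\mu^2/2$. In the Regge-Wheeler gauge the metric is
\[
g_{ab}dx^adx^b+\hat g_{AB}(dy^A+hS^A)(dy^B+hS^B),
\]
where $h=h_adx^a$. We write $D=\dv h$ and $H=\curl h$. In the frame $(\partial_a-h_aS^A\partial_A,\ \partial_A)$, the partial traces of the Ricci tensor are, through second order,
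\[
R^a{}_a=2(W-1)-H^2|S_A|^2-h^2|S_{AB}|^2,\qquad R^A{}_A=2+\tfrac12H^2|S_A|^2 .
\]
The other components are, at first order,
\[
R^\circ_{ab}=0,\qquad R^\circ_{AB}=D\,S_{AB},\qquad R_{aA}=\tfrac12(\star\nabla H+\mu^2h)_aS_A .
\]
The Maxwell perturbation has the frame components $F_{aA}=-b_a\mathcal D_AY$ and $F_{ab}=GY\epsilon_{ab}$, where $dF=0$ gives $G=\curl b-QH$ for a suitable orientation. We replace the square of the Weyl tensor by $2R_{\mu\nu}R^{\mu\nu}-\frac23R^2$, which differs from it by the Gauss-Bonnet density, and integrate over the sphere. The quadratic Lagrangian is $L$ times
\begin{equation}
(\nabla H)^2+VH^2+\mu^2\left(D^2+Uh^2\right)+\frac{4\epsilon}{3L}\left(G^2+Lb^2\right).
\end{equation}
Variation of $b$ gives $b=-\star\nabla G/L$. With $\gamma=4\epsilon QG/3L$, the remaining equations are
\begin{equation}
\Box H=VH-\mu^2\phi-\gamma,\qquad Uh=\nabla D-\star\nabla\phi,\qquad\Box\gamma=L\gamma+\tfrac43\delta H, \label{odd}
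\end{equation}
where the first one defines $\phi$. For $l=1$ the variation of $h$ states that $(V-\Box)H-\gamma$ is constant, and hence zero. The dipole therefore obeys
\begin{equation}
\Box H=\left(6-\tfrac83W\right)H-\gamma,\qquad\Box\gamma=2\gamma+\tfrac43\delta H. \label{dip}
\end{equation}

For $l\geq2$, the second of Eqs.~(\ref{odd}) and the definitions of $D$ and $H$ have the components
\begin{equation}
D_*=Uh_1+\Omega\phi,\quad\phi_*=Uh_2-\Omega D,\quad h_{1*}=ND-\Omega h_2,\quad h_{2*}=NH+\Omega h_1. \label{first}
\end{equation}
They imply $\Box D=UD-\frac23h_1$ and $\Box h_1=D_*+N'D-\Omega H$. We now define
\begin{equation}
q=\Omega H+\mu^2h_1,\qquad Z=WD-2h_1,\qquad g=\Omega\gamma .
\end{equation}
The field $\phi$ cancels from $\Box q$, and $D_*$ cancels from $\Box Z$. The vector $\Psi=(q,Z,D,g)^T$ then satisfies
\begin{equation}
\Psi_{**}+\Omega^2\Psi=N\mathcal V\Psi,\qquad
\mathcal V=\begin{pmatrix}
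\mu^2+6-\frac83W&\mu^2(2-W)&\mu^2\delta&-1\\
2&\mu^2+\frac13W&-\delta&0\\
0&\frac13&L-W&0\\
\frac43\delta&\frac23\delta\mu^2&-\frac23\delta\mu^2W&L
\end{pmatrix}. \label{master}
\end{equation}
Conversely, $\Psi$ determines $h_1$, $H$ and $\gamma$, then $h$ through Eq.~(\ref{kin}) and $\phi$ through Eq.~(\ref{first}). These operations preserve smoothness on the horizons, so Eq.~(\ref{master}) has exactly the odd QNFs. For $\delta=0$ and $g=0$, the $(q,Z)$ block is the partially massless system of Refs.~\cite{Brito,RS}, and $D$ obeys the Regge-Wheeler equation when $Z=0$.

In the variables $(g-\frac23\delta\mu^2D,\ q+\frac13\mu^2Z,\ Z,\ D)$ the potential is tridiagonal,
\begin{equation}
\mathcal V\sim\begin{pmatrix}
L&\frac43\delta&0&0\\
-1&\frac53\mu^2+6-\frac83W&-\frac29\mu^4&0\\
0&2&\frac13(\mu^2+W)&-\delta\\
0&0&\frac13&L-W
\end{pmatrix}. \label{tri}
\end{equation}

\subsection{Even parity}

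We now show that the even sector adds no new frequency, in the spirit of the Chandrasekhar transformation \cite{Chandra}. The Regge-Wheeler gauge and a Weyl transformation leave the sphere unperturbed. We replace $g_{ab}$ by $(g\,e^{2(\sigma+s)Y})_{ab}$, with $s_{ab}$ traceless, and put $F_{AB}=(Q+\psi Y)\epsilon_{AB}$. Let $j=\dv s$ and $v=j-\nabla\sigma$. The Gauss-Codazzi equations give $R_{aA}=v_a\mathcal D_AY$ and, through second order,
\[
C^{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}=\tfrac43\mathcal W^2+4|R_{aA}|^2+4|s|^2|(\mathcal D\mathcal DY)^\circ|^2,\qquad
\mathcal W=\mathcal K+1+\sigma\mathcal D^2Y+|s|^2|\mathcal DY|^2 .
\]
Here $\mathcal K$ is the Gaussian curvature of the perturbed two-metric. The Lagrangian is proportional to
\begin{equation}
\frac12\int_{S^2}e^{2\sigma Y}\left[\mathcal W^2+\epsilon(Q+\psi Y)^2\right]+\frac32Lv^2+\frac34L\mu^2|s|^2+\frac{\epsilon}{2L}(\nabla\psi)^2 .
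\end{equation}
The first-order part of $\mathcal W$ is $wY$, with $w=\dv v-(\mu^2+2W)\sigma$. Those of $\Box\mathcal W$ and $(\nabla\nabla\mathcal W)^\circ$ are $Y$ times
\[
\Box w-2N'\sigma-2j_1\qquad\text{and}\qquad\big(\nabla(\nabla w-2\sigma\nabla W)\big)^\circ+\Omega\star s,
\]
where $\star$ acts on one index of $s$. We introduce
\[
\mathcal Y=\nabla w-3Lv-2\sigma\nabla W,\qquad T=L\left(2W+\tfrac32\mu^2\right),\qquad\hat\gamma=2\epsilon Q\psi .
\]
The variations of $s$, $\sigma$ and $\psi$ give
\begin{align}
&(\nabla\mathcal Y)^\circ+Ts+\Omega\star s=0,\label{E1}\\
&\dv\mathcal Y=-(\mu^2+2W)w-4LW\sigma+2v_1+\hat\gamma,\label{E2}\\
&\Box\hat\gamma=L(\hat\gamma+4\delta\sigma).\label{E3}
\end{align}

Let $c=\curl v$, so that $\curl\mathcal Y=2\Omega\sigma-3Lc$. Taking the divergence of each null component of Eq.~(\ref{E1}) twice, we find
\begin{equation}
2(T\mp i\Omega)(\dv j\pm ic)+8L(j_1\pm ij_2)+(\Box+2W-2)(\dv\mathcal Y\pm i\curl\mathcal Y)+2(\mathcal Y_1\pm i\mathcal Y_2)=0 .
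\end{equation}
In terms of $u=v+3\nabla\sigma$, the difference of these two equations is
\begin{equation}
\Box c=Uc+\tfrac23u_2. \label{E4}
\end{equation}
In their sum we evaluate $\Box\dv\mathcal Y$ from Eqs.~(\ref{E2}), (\ref{kin2}) and (\ref{E3}), and eliminate $\Box w$ with the definition of $\mathcal Y$ and Eq.~(\ref{E2}). The terms in $w_*$, $\sigma_*$ and $c$ cancel, and we are left with
\[
0=-2W\dv v+3\mu^2\Box\sigma+(\mu^2+2W)w+4W(\mu^2+W)\sigma=\mu^2\left(w+3\Box\sigma+2W\sigma\right).
\]
Hence, for $l\geq2$,
\begin{equation}
w=-3\Box\sigma-2W\sigma,\qquad\text{or equivalently}\qquad\dv u=\mu^2\sigma. \label{E5}
\end{equation}
For $l=1$ there is a residual gauge freedom, which shifts $s$ by $(\nabla\nabla\chi)^\circ$, $\sigma$ by $\frac12(\Box-2)\chi$, and $c$ by $\Omega\chi$. We use it to set $c=0$. Then Eqs.~(\ref{E4}) and (\ref{kin}) give $u=0$, and Eq.~(\ref{E5}) holds again.

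Substituting Eq.~(\ref{E5}) into Eq.~(\ref{E2}), we obtain
\begin{equation}
(V-\Box)\Box\sigma=\tfrac13(\hat\gamma+4\delta\sigma)-\phi,\qquad\phi\equiv-\tfrac23u_1-\mu^2U\sigma. \label{E6}
\end{equation}
For $l\geq2$ we define
\begin{equation}
h=\mu^2\star\nabla\sigma-\nabla c,\qquad\gamma=-\tfrac13\mu^2(\hat\gamma+4\delta\sigma),
\end{equation}
so that $H=-\mu^2\Box\sigma$ and $D=-\Box c$. The first and third of Eqs.~(\ref{odd}) follow from Eqs.~(\ref{E6}) and (\ref{E3}). For the second, Eqs.~(\ref{E4}), (\ref{kin}) and (\ref{E5}) give
\[
\nabla D-Uh=-\tfrac23\Omega u-\mu^2U\star\nabla\sigma=\star\nabla\phi .
\]
For $l=1$, the pair $H=-\Box\sigma$, $\gamma=-\frac13(\hat\gamma+4\delta\sigma)$ solves Eq.~(\ref{dip}) in the same way.

If the odd image of an even QNM vanishes, then $\Box\sigma=\Box c=0$. No nonzero combination of $e^{\pm i\Omega r_*}$ satisfies both boundary conditions, so $\sigma=c=0$. It follows in turn that $\hat\gamma$, $u$, $w$ and $\mathcal Y$ vanish, and Eq.~(\ref{E1}) gives $s=0$. Therefore every even QNF is an odd QNF, and Eqs.~(\ref{dip}) and (\ref{master}) contain the complete spectrum.

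\section{QN modes of the near-extremal black holes}\label{near}

The circular null geodesic lies at the maximum of $N$, which is $W=1+K$. In units of $\tilde t$, its parameters are \cite{Geodesic}
\begin{equation}
\Omega_c=\sqrt{N(1+K)},\qquad\lambda=\sqrt K\,\Omega_c .
\end{equation}
We introduce the normalized variables
\[
\eta=\frac{\Omega_c}{\sqrt K},\qquad y=\frac{W-1-K}{\eta},\qquad X=\lambda r_*,\qquad\varpi=\frac\Omega\lambda .
\]
The parameter $\eta$ ranges over $0<\eta<2K/\sqrt3$. The near-extremal regime is $\eta\ll1$, where $W_e-W_c\simeq2\eta$ and both surface gravities equal $\lambda\,[1+O(\eta)]$. Without any approximation, Eq.~(\ref{master}) becomes
\begin{equation}
\frac{d^2\Psi}{dX^2}+\varpi^2\Psi=\frac PK\,\mathcal V\,\Psi,\qquad P=\frac{dy}{dX}=1-y^2-\frac{\eta y^3}{3K}, \label{scaled}
\end{equation}
and the dipole takes the same form.

The QNFs are the zeros of the determinant of the matrix Wronskian of the two outgoing solutions. These are Frobenius series in $y$. The determinant is therefore analytic in $(\varpi,\eta)$ near $\eta=0$, provided $\varpi\neq-i,-2i,\dots$. At $\eta=0$ we have $P=\cosh^{-2}X$, and $\mathcal V$ is a constant matrix that can be made triangular. The determinant is then a product of P\"oschl-Teller factors \cite{Ferrari},
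\[
\prod_z\frac{\Gamma(1-i\varpi)^2}{\Gamma(\frac12-i\varpi+a)\,\Gamma(\frac12-i\varpi-a)},\qquad a=\sqrt{\frac14-\frac zK},
\]
over the eigenvalues $z$ of $\mathcal V$ at $W=1+K$. By Hurwitz's theorem, in every compact set avoiding the excluded points, the QNFs converge with multiplicity to
\begin{equation}
\frac\Omega\lambda=\pm\sqrt{\frac zK-\frac14}-i\left(n+\frac12\right),\qquad n=0,1,2,\dots \label{PT}
\end{equation}
Equation (\ref{scaled}) is invariant under $(\eta,y,X)\to-(\eta,y,X)$. Hence each simple zero is a convergent series in $\eta^2$, and its correction to Eq.~(\ref{PT}) is $O(\eta^2)$.

It remains to find $z$. At $W=1+K$ we have $\delta=W(W-2)$. With $\xi=z-U$, the characteristic polynomial of Eq.~(\ref{tri}) is
\begin{align*}
&\left[\xi\left(\xi+\tfrac43W-4\right)-\tfrac23\mu^2\left(\xi-\tfrac23W\right)\right]\left[\xi\left(\xi+2-\tfrac23W\right)+\tfrac23\mu^2\left(\xi+\tfrac13W\right)\right]\\
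&\qquad+\tfrac49\mu^4\left(\xi-\tfrac23W\right)\left(\xi+\tfrac13W\right)=\xi^2\left[z^2-2(L-K)z+L\mu^2\right].
\end{align*}
For $l\geq2$ the eigenvalues are therefore
\begin{equation}
z_0=L-\tfrac23(1+K)\quad\text{(twice)},\qquad z_\pm=L-K\pm\sqrt{(L-K)^2-L(L-2)}. \label{zs}
\end{equation}
For $l=1$, Eq.~(\ref{dip}) gives $z=\frac23(2-K)$ and $z=2(2-K)$.

In the neutral limit $K\to1$, the value $z_+=L$ reproduces the formula of Ref.~\cite{MH}. The value $z_-=L-2$ gives the Einstein graviton \cite{CL}, and $z_0=L-\frac43$ gives the partially massless modes \cite{Brito}.

The frequencies (\ref{PT}) are all damped exactly when $(\im z)^2<K\re z$. If $z_\pm$ are complex, then $|z_\pm|^2=L\mu^2$ and $\re z_\pm=L-K$, so that
\begin{equation}
(\im z_\pm)^2-K\re z_\pm=L\,(K-2). \label{parab}
\end{equation}
If $z_\pm$ are real, they have the sign of $L-K$. This sign is positive for $K<2$. For $K>2$ it is negative, because $L-K<\mu^2$ while $(L-K)^2\geq L\mu^2$. Also, $z_0>0$ for $K<2$, and both dipole eigenvalues change sign at $K=2$. Thus, in the extremal limit, all multipoles lose stability at the same charge,
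\begin{equation}
K=2,\qquad\text{that is,}\qquad\epsilon Q^2=3 .
\end{equation}
This limit was taken at fixed $l$. We supply the uniformity in $l$ below.

\subsection{Geodesic instability and QN modes}

We now allow any $\eta$ in a fixed range $0\leq\eta\leq\eta_0<2K/\sqrt3$ and let $l\to\infty$. The constants $c_0,C>0$ below do not depend on $\eta$ or $l$. After the rescalings $q\to q/\mu$ and $g\to g/\mu^2$, the potential is $\mathcal V=\mu^2+\mu\mathcal V_1+O(1)$. The only nonzero rows of $\mathcal V_1$ are the first two, $(0,2-W,\delta,-1)$ and $(2,0,0,0)$. At the photon sphere its eigenvalues are $0$, $0$ and $\pm\sqrt{2(1-K)}$.

We adapt the complex scaling method for barrier-top resonances \cite{BCD,SBZ} to this matrix potential. Near $X=\pm\infty$, $y$ is an analytic function of a decaying exponential. It therefore extends to a strip and to a double sector about the real axis. For $\varpi=\mu/\sqrt K+O(1)$, the outgoing solutions are those that are square integrable on the line $e^{i\alpha}\mathbb R$, with $\alpha>0$ small and fixed. Since $P-1+X\,dP/dX<0$ for real $X\neq0$, an expansion in $\alpha$ gives
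\[
\im\left[e^{i\alpha}\left(P(e^{i\alpha}X)-1\right)\right]\leq-c_0\min(X^2,1).
\]
Parametrize the line by $e^{i\alpha}\xi/\sqrt\mu$. Then $(\varpi^2-\mu^2/K)/\mu$ is an eigenvalue of
\[
\mathcal A_\mu=-e^{-2i\alpha}\partial_\xi^2+\frac\mu K(P-1)+\frac PK\left[\mathcal V_1+O(\mu^{-1})\right],
\]
and this operator satisfies
\[
-\im\left(e^{i\alpha}\langle\Psi,\mathcal A_\mu\Psi\rangle\right)\geq c_0\int\left(|\partial_\xi\Psi|^2+\min(\xi^2,\mu)|\Psi|^2\right)d\xi-C\|\Psi\|^2 .
\]
Its coefficients converge locally to those of
\[
\mathcal A_\infty=-e^{-2i\alpha}\partial_\xi^2-e^{2i\alpha}\xi^2/K+\mathcal V_1(1+K)/K .
\]
By the inequality, the resolvents of $\mathcal A_\mu$ at a suitable fixed point map bounded sequences, with $\mu\to\infty$, to precompact ones. Every limit solves the resolvent equation of $\mathcal A_\infty$. The resolvents therefore converge in norm, and the eigenvalues converge with multiplicity. The oscillator in $\mathcal A_\infty$ has the eigenvalues $-i(2n+1)/\sqrt K$. Since $\mu=l+\frac12+O(1/l)$, the QNFs within a distance $O(\lambda)$ of $\Omega_cl$ are
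\begin{equation}
\Omega=\Omega_c\left(l+\tfrac12\right)+\lambda\left[e-i\left(n+\tfrac12\right)+o(1)\right],\qquad e=0,\ 0,\ \pm\sqrt{\frac{1-K}{2K}}, \label{eik}
\end{equation}
uniformly in $\eta\leq\eta_0$.

For $\delta<0$ the shifts $e$ are real, and Eq.~(\ref{corr}) holds at leading order. For $\delta>0$ two of them are imaginary, and the corresponding damping rates are
\begin{equation}
-\im\Omega\simeq\lambda\left(n+\frac12\pm\sqrt{\frac{K-1}{2K}}\right).
\end{equation}
The correspondence then fails at leading order in the imaginary part. For small charge the slowest rate is $\frac12\lambda(1-|Q|+\dots)$, so the effect is linear in $Q$. For $\delta>3$ the slowest mode grows at all large $l$, whether or not the black hole is nearly extreme. This proves (ii).

Next we show that a growing mode of large $l$ must be one of the modes (\ref{eik}). Since $\mathcal V$ is real, we may assume $\re\varpi\geq0$, so that $\im\varpi^2\geq0$. The mode remains square integrable on the contour $X+i\alpha y(X)$. Along it, $d/dX$ becomes $(1+i\alpha P)^{-1}d/dX$ and $P$ becomes a function $\tilde P$ with $|\tilde P|\leq CP$. For small $\alpha$,
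\[
\im(1+i\alpha P)^{-2}\leq-c_0P,\qquad
\im\tilde P=-\alpha y^2P\,\frac{W-1+K}{K}+O(\alpha^3|y|^3P)\leq-c_0y^2P,
\]
where we used Eq.~(\ref{order}). We multiply Eq.~(\ref{scaled}) by $\Psi^\dagger$, integrate by parts, and take the imaginary part. This gives
\[
\int P\left(|\partial_X\Psi|^2+\mu^2y^2|\Psi|^2\right)dX\leq C\mu\int P|\Psi|^2dX .
\]
Multiplying by $P\Psi^\dagger$ instead, and using this bound together with $\tilde P=1+O(y^2)$, we find $\varpi^2=\mu^2/K+O(\mu)$. Thus Eq.~(\ref{eik}) applies. For $K<2$ all its limiting values are damped. Hence there is an $l_0$, independent of $\eta\leq\eta_0$, such that no mode with $l\geq l_0$ grows.

For each of the remaining multipoles, the potential in Eq.~(\ref{scaled}) is uniformly integrable, so growing modes have bounded $|\varpi|$. At $\eta=0$ the determinant has no zero with $\im\varpi\geq0$ when $K<2$. By continuity no growing mode exists for small $\eta$. This proves the stability statement in (i). For $\delta\geq3$, Eq.~(\ref{order}) gives $W_e>3$, and the instability follows from Sec.~\ref{plus}.

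\section{Stability away from extremality}

We abbreviate $m=W^2-3\delta$. We shall use the following form of the $S$-deformation \cite{IK}. If real functions obey $a_*=\rho a+bp$ and $p_*=ca-\rho p$, then for any function $\chi$
\begin{equation}
(ap-\chi p^2)_*=c\,(a-\chi p)^2+\mathcal R\,p^2,\qquad\mathcal R=b-\chi_*+2\rho\chi-c\chi^2. \label{ric}
\end{equation}
When $\chi$ is bounded and $c,\mathcal R>0$, no nonzero solution decays at both ends.

\subsection{Negative coupling}

Let $\delta<0$. By Eq.~(\ref{order}) we have $0<W<3$ on the closed static region. Consequently $\zeta=-N(3)>0$ and $m>0$.

The dipole system (\ref{dip}) is self-adjoint when $\gamma$ is given the weight $-3/4\delta$. The positive static functions $H_0=W^2-\delta$ and $\gamma_0=-\frac43\delta W$ solve its second equation and satisfy $(V-\Box)H_0-\gamma_0=2\zeta$. Writing $(H,\gamma)=(a_1H_0,a_2\gamma_0)$, we obtain for a decaying solution
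\[
\Omega^2\int\left(|H|^2-\frac{3|\gamma|^2}{4\delta}\right)dr_*
=\int\left[H_0^2|a_{1*}|^2-\frac{3\gamma_0^2}{4\delta}|a_{2*}|^2+NH_0\left(\gamma_0|a_1-a_2|^2+2\zeta|a_1|^2\right)\right]dr_*>0 .
\]
Thus there is no growing dipole.

For $l\geq2$ we decouple the system with a hidden symmetry. Symmetry operators and algebraic spectral curves play a similar role for Proca and spin-2 fields on Einstein backgrounds \cite{FKKS,GSW}. For two solutions of the same frequency, let $a\wedge b=a^{(1)}b^{(2)}-a^{(2)}b^{(1)}$. The two Wronskians
\begin{align}
J_0&=H\wedge H_*+\mu^2(D\wedge h_1-\phi\wedge h_2)-\frac{3}{4\delta}\gamma\wedge\gamma_*,\\
J_1&=q\wedge q_*+\frac{\mu^2}{3}(q\wedge Z_*+Z\wedge q_*)+\frac{\mu^2}{2}(g\wedge D_*+D\wedge g_*)-\frac{3}{4\delta}g\wedge g_*
\end{align}
are independent of $r_*$. For $J_0$ this follows from Eqs.~(\ref{odd}) and (\ref{first}). For $J_1$ it holds because the product of its constant coefficient matrix with $\mathcal V$ is symmetric. Using Eq.~(\ref{first}), we find $J_1=\Omega^2J_0+\frac13\mu^2\Omega J_2$, where
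\begin{align*}
J_2={}&H\wedge(2ND+WUh_1+\Omega W\phi-\Omega h_2)+(h_1+WD)\wedge H_*+3\Omega(h_1\wedge D+\phi\wedge h_2)\\
&+\mu^2(h_1\wedge h_2+Wh_1\wedge\phi-WD\wedge h_2)+\tfrac32\left[\gamma\wedge(Uh_1+\Omega\phi)+D\wedge\gamma_*\right].
\end{align*}
The form $J_0$ is nondegenerate on the vector $(H,H_*,\gamma,\gamma_*,D,h_1,h_2,\phi)$. The matrix $\mathcal S$ defined by $J_2(\cdot,\cdot)=J_0(\cdot,\mathcal S\,\cdot)$ therefore maps solutions to solutions. Its entries are polynomials in $W$, so it preserves decay.

If growing modes exist at some frequency, one of them is an eigenvector of $\mathcal S$, with an eigenvalue $\nu$. Comparing the coefficients of $H_*$, $\gamma_*$, $h_2$ and $\phi$ gives
\begin{equation}
\begin{aligned}
\nu H&=h_1+WD,&\qquad(\mu^2\nu+3\Omega)\phi&=\Omega H-\mu^2h_1+\mu^2WD,\\
\nu\gamma&=-2\delta D,&(\mu^2\nu+3\Omega)h_2&=\Omega WH+\mu^2Wh_1+\tfrac32\Omega\gamma .
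\end{aligned}\label{eig}
\end{equation}
If $\nu=0$, these relations give $D=h_1=0$. If $\mu^2\nu=-3\Omega$, they give successively $2h_1=WD$, $\Omega H=-\mu^2h_1$, $\gamma=0$ and $D=0$. In both cases Eqs.~(\ref{first}) and (\ref{odd}) show that the mode vanishes. We may therefore define
\[
\beta=1+\frac{3\Omega}{\mu^2\nu}\neq0,1,\qquad A=\frac{\mu(\beta-1)}{3\sqrt\beta},\qquad B=\frac{\mu(\beta+2)}{3\sqrt\beta},\qquad\Xi=AWD+Bh_1 .
\]
Equations (\ref{eig}) express all fields through $D$ and $h_1$, and Eq.~(\ref{first}) reduces to
\begin{equation}
D_*=B\,\Xi+\tfrac23(3-W)h_1,\qquad h_{1*}=-AW\Xi+(N+3\delta A^2)D. \label{two}
\end{equation}
At a horizon the exponents of this system must be $\pm i\Omega$. Since $(3-W)m=3(N+\zeta)$, this gives a quartic equation for $\beta$,
\begin{equation}
\Omega^2=A^2\left(2\zeta-3\delta B^2\right). \label{curve}
\end{equation}

Suppose first that $\beta$ is not real. From Eq.~(\ref{two}),
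\begin{equation}
\left[\im(\bar AB\bar Dh_1)\right]_*=-\im(AB)\left(|\Xi|^2-3\delta|AD|^2\right)-\im(A\bar B)\left[\tfrac23(3-W)|h_1|^2+N|D|^2\right].
\end{equation}
The two coefficients are
\[
\im(AB)=\frac{\mu^2}{9}\left(1+\frac{2}{|\beta|^2}\right)\im\beta,\qquad\im(A\bar B)=\frac{\mu^2}{3|\beta|}\im\beta ,
\]
and they have the same sign. The right-hand side is thus definite, and integration over $r_*$ gives $D=h_1=0$.

Suppose next that $\beta$ is real. Then $\Omega^2$ is real by Eq.~(\ref{curve}), and it must be negative. This requires $\beta<0$, so that $A^2<0$ and the system (\ref{two}) is real. We apply Eq.~(\ref{ric}) with $(a,p)=(D,h_1)$, for which $c=N-A^2m>0$. We choose $\chi=\chi_0W/m$, where $\chi_0=-B/A=(\beta+2)/(1-\beta)$ lies between $-1$ and $2$. This gives
\[
\mathcal R=\frac{\Omega^2}{A^2m}+\frac{(2-\chi_0)\,N\left[(1+\chi_0)W^2-3\delta\right]}{m^2}>0 .
\]
No growing mode exists in this case either, which proves (iii).

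\subsection{Positive coupling}\label{plus}

Let $\delta>0$ and $k=\sqrt{3\delta}$. For the dipole, where $U=\frac23(3-W)$, put $E=-\gamma/2\delta$ and define $\theta,\tilde\theta$ by
\[
\theta+\tilde\theta=2\zeta/k^2,\qquad\theta\tilde\theta=\Omega^2/k^2 .
\]
Differentiation and the identity $Um=2(N+\zeta)$ show that every solution of
\begin{equation}
E_*=-WUE+(U+\theta)H,\qquad H_*=WUH-k^2(U+\tilde\theta)E \label{D1}
\end{equation}
solves Eq.~(\ref{dip}). For $\Omega=i\Gamma$ with $\Gamma>0$, the numbers $\theta$ and $\tilde\theta$ are real and of opposite signs. The two systems obtained by exchanging them have no common nonzero solution, so together they span all solutions of Eq.~(\ref{dip}). The two parts of a solution are linear in $E,H,E_*,H_*$ with bounded coefficients, and so they inherit its decay. In terms of $p=H-WE$ or $\tilde p=WH-k^2E$, Eq.~(\ref{D1}) reads
\begin{align}
E_*&=\theta WE+(U+\theta)p,&p_*&=(N-\theta m)E-\theta Wp,\label{D2}\\
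H_*&=-\tilde\theta WH+(U+\tilde\theta)\tilde p,&\tilde p_*&=(3N-\tilde\theta m)H+\tilde\theta W\tilde p.\label{D3}
\end{align}

Consider first $W_e\leq3$. Then $\zeta\geq0$, and $N>0$ implies $k<W<3$. We apply Eq.~(\ref{ric}) to Eq.~(\ref{D2}) with $\chi=-1/(W+k)$ if $\theta<0$, and to Eq.~(\ref{D3}) with $\chi=1/(W+k)$ if $\tilde\theta<0$. In both cases $c>0$ and
\[
\mathcal R=U-\frac{2N}{(W+k)^2}=\frac{2kU(W+k)+2\zeta}{(W+k)^2}>0 .
\]
Hence no dipole has $\Omega=i\Gamma$. For $l\geq2$, opposite off-diagonal entries of Eq.~(\ref{tri}) have negative products. A constant rescaling therefore makes the off-diagonal part antisymmetric. The diagonal entries are positive for $0<W<3$. Multiplying the equation by $\Psi^\dagger$ and integrating shows that any growing mode has $\re\Omega^2>0$. This proves the necessity in (iv).

Now let $W_e>3$, so that $U_e<0$. We consider the branch $\theta>\theta_0=\max(0,2\zeta/k^2)$, on which $\Gamma=k(-\theta\tilde\theta)^{1/2}$ runs from $0$ to $\infty$. Label by $c$ and $e$ the solutions of Eq.~(\ref{D2}) that decay at the respective horizons, normalized by
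\[
(E,p)_c\sim e^{\Gamma r_*}(1,p_0),\qquad(E,p)_e\sim e^{-\Gamma r_*}(U_e+\theta,\,-\Gamma-\theta W_e),
\]
where
\[
p_0=\frac{\Gamma-\theta W_c}{U_c+\theta}=-\frac{\theta\,(W_c^2-k^2)}{\Gamma+\theta W_c}.
\]
One of these denominators is positive, since either $U_c\geq0$ or $W_c>3$. Both solutions are thus nonzero and continuous in $\theta$. Their Wronskian
\[
\Delta(\theta)=E_cp_e-p_cE_e=E_cH_e-H_cE_e
\]
is constant in $r_*$, and its zeros are growing modes. As $\theta\to\infty$ the potential in Eq.~(\ref{dip}) becomes negligible. Then $(E,H)_c\simeq e^{\Gamma r_*}(1,k)$ and $(E,H)_e\simeq\theta e^{-\Gamma r_*}(1,-k)$, so $\Delta\simeq-2k\theta<0$.

As $\theta\to\theta_0$, the solutions converge to static ones, because the potential in Eq.~(\ref{dip}) decays exponentially. To find the sign of $\Delta(\theta_0)$ we use $N>0$ and $N''=-2(W-1)$. These imply
\[
\int p'^2\,dW\geq2\int\frac{(W-1)p^2}{N}\,dW
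\]
for $p$ vanishing at the ends of any subinterval of $[W_c,W_e]$. Since $U=\frac43-\frac23(W-1)$, the forms $\int(p'^2+Up^2/N)\,dW$ and $\int(p'^2+3Up^2/N)\,dW$ are both positive. A nonzero solution of $Np''=Up$ or $Np''=3Up$ therefore has at most one zero in $[W_c,W_e]$. There are three cases.

If $\zeta<0$, then $W_c<3$ and $\theta_0=0$. Equation (\ref{D2}) gives $Np_c''=Up_c$, with $p_c=0$ and $p_c'=1$ at $W_c$. Hence $\Delta=-U_e\,p_c(W_e)>0$.

If $\zeta>0$, then $W_c>3$ and $\tilde\theta\to0$. Equation (\ref{D3}) gives $N\tilde p_c''=3U\tilde p_c$, with $\tilde p_c=0$ and $\tilde p_c'=3k^2/W_c>0$ at $W_c$. At $W_e$ we have $\tilde p_e=0$ and $H_e=W_eU_e$. Hence $\Delta=-W_eU_e\,\tilde p_c(W_e)/k^2>0$.

If $\zeta=0$, then $W_c=3$, $W_e=k$ and $p_0=k-3>0$. The equation is $p_c''=2p_c/m$, so $(k^2-W^2)p_c'+2Wp_c$ is constant. This constant is positive at $W=3$. Therefore $p_c(k)>0$ and $\Delta=-U_e\,p_c(k)>0$.

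In every case $\Delta$ changes sign on the branch. The black hole thus has a growing dipole with purely imaginary frequency, which completes the proof of (iv) and of (i). In the original variables, the instability condition $W_e>3$ is
\begin{equation}
\frac{6M}{r_e}>C_1+2 .
\end{equation}
Since $W_e$ can take any value in the range (\ref{order}), unstable black holes exist for every $\delta>0$, however small.

\section{Conclusions}

We have reduced the linearized Weyl-Maxwell equations of the charged conformal-dS black holes to a matrix wave equation and obtained its near-extremal spectrum exactly. The test-field formula of Ref.~\cite{MH} reappears as one of four branches in the neutral limit. With charge, two branches can become complex, and all multipoles of the extremal solution lose stability at $\epsilon Q^2=3$. The same mixing changes the eikonal damping rates of every black hole with $\epsilon=+1$, so that they are no longer given by Eq.~(\ref{corr}).

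Away from extremality, the outcome depends on the sign of the Maxwell term. For $\epsilon=-1$ all two-horizon black holes are mode stable. For $\epsilon=+1$, the condition $W_e\leq3$ is necessary for stability, and it is exactly the condition for the absence of non-oscillating growing modes.

One case remains open. For $\epsilon=+1$ and $W_e\leq3$, we have excluded oscillating growing modes near extremality and at large $l$, but not for the finitely many low multipoles of a general black hole. We expect that $W_e\leq3$ is sufficient there as well, but we have no proof. Equations (\ref{two}) and (\ref{curve}) hold for both signs of $\delta$ and reduce this question for $l\geq2$ to a second-order problem. Our results also concern modes only, and they do not establish decay for general initial data. It would be interesting to determine the end point of the dipole instability, and to extend the analysis to the rotating charged solutions \cite{LiuLu}.

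\end{document}
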